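# Context Misalignment at Every Order of Reasoning and Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarino and Ziegler (2022) characterize Rationality and Common Strong Belief in Rationality (RCSBR) when each player reasons inside her own type structure. We remove two hypotheses from their theorem: that reasoning has infinite order, and that each player treats her own structure as transparent. For every finite dynamic game, we characterize the predictions at every order of reasoning and every depth of misalignment. With aligned contexts, this extends the finite-order theorem of Brandenburger, Danieli, and Friedenberg (2021) from generic games to all games. We also show that their best response sequences overstate the order of reasoning by at most one with two players, that this bound is attained, and that no bound exists with three players.

## 1 Introduction

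### 1.1 Motivation & Results

An analyst elicits Ann's strategy in the following game. Ann chooses a row and Bob simultaneously chooses a column.

| | $*$ | $y$ | $v_1$ | $v_3$ |
|---|---|---|---|---|
| $*$ | $0,0$ | $0,-1$ | $0,0$ | $0,-1$ |
| $z$ | $-1,0$ | $-1,0$ | $-1,-1$ | $-1,-1$ |
| $v_2$ | $-1,0$ | $-1,-1$ | $0,-1$ | $-1,0$ |
| $v_4$ | $-1,0$ | $-1,-1$ | $-1,-1$ | $0,-1$ |

*Figure 1: First stage of the running example.*

If Ann chooses $v_4$ and Bob chooses $v_1$ or $y$, she learns that one of these two columns was chosen and moves again. Action $p$ leaves payoffs unchanged. Action $g$ costs her one unit unless Bob chose $y$.

Ann reports $v_4g$. How much reasoning is compatible with this? Call rationality *order 1*, rationality with strong belief in rationality *order 2*, and so on, so that RCSBR is *order* $\infty$.

At order 4, Ann must expect $v_3$ from a Bob who expects $v_2$ from an Ann who expects $v_1$. A rational Bob who plays $v_1$ is certain of $*$, which is always optimal. He therefore cannot help believing that Ann is rational. A rational Bob who plays $y$ is certain that she is irrational. Forward induction thus makes Ann certain of $v_1$ at her second move, and order 4 is impossible.

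Existing characterizations do not locate this threshold. That of Guarino and Ziegler (2022), henceforth GZ, concerns order $\infty$ only. That of Brandenburger, Danieli, and Friedenberg (2021), henceforth BDF, concerns generic games, and here their solution concept accepts $v_4g$ at order 4.

The argument also assumes that Ann regards her context as shared by everyone she reasons about. Suppose instead that she conceives only of the Bob who plays $v_3$, while this Bob attributes a larger context to her. Then $v_4g$ is compatible with order $\infty$.

We deal with both issues, in all finite games and with any number of players.

1. **Every order.** Propositions 1 and 2 characterize the whole sequence of predictions, at all finite orders and at infinity, in each of the four cases of GZ. Their theorem describes the last term of this sequence.
2. **Every depth.** Proposition 3 characterizes the predictions when players may believe that contexts are misaligned, believe that others believe so, and so on. The model of GZ has depth 0. Each further depth can add behavior. With unrestricted depth and a no-ties condition, RCSBR yields exactly Initial Rationalizability.
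3. **The cost of ignoring ties.** Proposition 4 gives the worst-case error of the solution concept of BDF. It is exactly one order with two players, and unbounded with three.

### 1.2 Related Literature

Strong belief and RCSBR are due to Battigalli and Siniscalchi (2002). Battigalli and Friedenberg (2012) characterize RCSBR across type structures. GZ extend their result to misaligned contexts, developing the player-specific structures suggested by Brandenburger and Friedenberg (2010).

BDF is the closest work on finite orders. They prove that every type structure induces a best response sequence and that the converse holds in generic games. They show by examples that the converse can fail otherwise, and leave the general case open. The obstacle in Figure 1 is of the kind that appears in their examples. Our construction of types follows Battigalli and Friedenberg (2012) and BDF. What we add is an exact condition for a type to be able to stop reasoning at a prescribed order.

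Our type-dependent contexts are an analogue, for restrictions on types, of the subjective payoff structures of Piermont and Zuazo-Garin (2021), who study higher-order disagreement about payoffs. We relativize strong belief to a context as Battigalli and Prestipino (2013) do for transparent restrictions. Our passage from types to hierarchies uses an invariance argument of the kind found in De Vito (2022).

### 1.3 Synopsis

Section 2 recalls the framework and Section 3 defines the new objects. Section 4 states the characterizations. Section 5 compares them with best response sequences, and Section 6 discusses computation and scope. Proofs are in the Appendix.

## 2 Background Knowledge

### 2.1 Games & Beliefs

Fix a finite dynamic game with perfect recall and a set $I$ of at least two players. Let $S_i$ be the set of reduced strategies of player $i$. A subscript $-i$ denotes a product over $j\ne i$, and a missing subscript denotes a profile or product over all players. The family $\mathcal H_i$ of conditioning events consists of $S_{-i}$ and, for each information set of $i$, the set of opponents' profiles that allow it. We write $\mathbb N=\{1,2,\dots\}$.

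A *conditional probability system* (CPS) $\mu$ of player $i$ assigns to each $C\in\mathcal H_i$ a probability $\mu(\cdot|C)$ concentrated on $C$. It satisfies $\mu(A|C)=\mu(A|B)\mu(B|C)$ whenever $A\subseteq B\subseteq C$ and $B,C\in\mathcal H_i$.

The nonempty set $\rho_i(\mu)$ of *(sequential) best replies* consists of the strategies that maximize conditional expected payoff at every information set of $i$ that they allow. The CPS *strongly believes* $E\subseteq S_{-i}$ if $E\neq\emptyset$ and $\mu(E|C)=1$ for every $C\in\mathcal H_i$ that meets $E$.

### 2.2 Type Structures & Epistemic Events

A *type structure* consists of nonempty compact metrizable spaces $T_i$ and continuous maps $\beta_i$ from $T_i$ to the CPSs on $S_{-i}\times T_{-i}$. The conditioning events are the sets $C\times T_{-i}$, which we identify with $C$. Strong belief by a type is defined as above. The marginal of $\beta_i(t_i)$ on $S_{-i}$ is the *first-order CPS* of $t_i$, and $\rho_i(t_i)$ is its set of best replies. Let
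$$R_i^1=\{(s_i,t_i):s_i\in\rho_i(t_i)\},\qquad R_i^{k+1}=\{(s_i,t_i)\in R_i^k:t_i\text{ strongly believes }R^k_{-i}\},$$
with $R_i^0=S_i\times T_i$ and $R_i^\infty=\bigcap_kR_i^k$.

The *ambient predictions* are $P_i^k=\operatorname{proj}_{S_i}R_i^k$. Best replies have a closed graph, and giving probability one to a closed set is a closed condition. Hence every $R_i^k$ is closed, and compactness gives $P_i^\infty=\bigcap_kP_i^k$.

Let $(T_i^*,\beta_i^*)_{i\in I}$ be the universal type structure, whose types are belief hierarchies. We use the following result of Battigalli and Siniscalchi (1999, Proposition 3). For every structure with Polish type spaces and continuous belief maps, there are measurable maps $\varphi_i:T_i\to T_i^*$ such that $\beta_i^*(\varphi_i(t_i))$ is the image of $\beta_i(t_i)$ under $(\mathrm{id},\varphi_{-i})$.

A product of nonempty closed sets $T_i\subseteq T_i^*$ is *belief-closed* if all conditional beliefs of its types are concentrated on it. It is then a type structure.

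### 2.3 Separating Type Structures

In GZ, the analyst selects a nonempty measurable set $T_i^\heartsuit\subseteq T_i^*$ of *real types* for each player. A *separating type structure* for $i$ is a belief-closed structure with $T_i^\heartsuit\subseteq T_i$. It is *degenerate* if $T_i^\heartsuit=T_i$. A profile of such structures is *common* if they all coincide. The *real predictions* for $i$, computed in her own structure, are
$$P_i^{\heartsuit,k}=\operatorname{proj}_{S_i}\big(R_i^k\cap(S_i\times T_i^\heartsuit)\big).$$

GZ replace this set by $\emptyset$ when some $P_j^k$ is empty. This makes no difference at $k=\infty$. We characterize ambient and real predictions jointly, so Propositions 1 and 2 cover either convention.

Say that $E\subseteq S_{-i}$ *justifies* $X_i\subseteq S_i$ if, for every $s_i\in X_i$, some CPS $\mu$ strongly believes $E$ and satisfies $s_i\in\rho_i(\mu)\subseteq X_i$. A product $F$ is a *Full Strong Best-Reply Set* (FSBRS) if $F_{-i}$ justifies $F_i$ for all $i$. A product $M$ is a *misaligned FSBRS* if it lies in an FSBRS $F$ such that $F_{-i}$ justifies $M_i$ for all $i$.

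GZ (Propositions 1 and 2) show that the nonempty real predictions at order $\infty$ are the FSBRSs for common degenerate structures, and the misaligned FSBRSs for common structures. If commonality is dropped, each player's component is chosen separately from the respective family.

## 3 Derived Objects

### 3.1 Layered Best-Reply Sequences

Fix a *horizon* $m\in\mathbb N\cup\{\infty\}$ and let $K=\{k\in\mathbb N\cup\{\infty\}:k\le m\}$. A *chain* for $i$ is a weakly decreasing family $Q_i=(Q_i^k)_{k\in K}$ of subsets of $S_i$ with $Q_i^1\ne\emptyset$. We put $Q_i^0=S_i$.

Given a profile $Q$ of chains and $k\in K$, call a CPS $\mu$ of player $i$ *$k$-admissible* if $\rho_i(\mu)\subseteq Q_i^k$ and $\mu$ strongly believes $Q^n_{-i}$ for every integer $n<k$. Such a CPS is also $n$-admissible for $1\le n\le k$.

For finite $m$, the profile $Q$ is a *best response sequence* (BRS) if, for all $i$ and $k\in K$, every $s_i\in Q_i^k$ is a best reply to a $k$-admissible CPS. This is the notion of BDF, stated player by player.

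A BRS records the highest order at which a strategy is played. We need to record all the exact orders at which it is played, including order 0, at which it is played irrationally. So let $L=(L_i^k)$ be a family of subsets $L_i^k\subseteq S_i$, indexed by $k\in\{0\}\cup K$. These sets may overlap.

**Definition 1 (Grade).** A CPS $\mu$ of player $i$ has *grade* $k\in K$ relative to $(Q,L)$ if it is $k$-admissible and satisfies the following *exit condition*. If $k<m$ and $Q^k_{-i}\neq\emptyset$, there are $C\in\mathcal H_i$, $s_{-i}\in S_{-i}$, and $j\ne i$ such that
$$C\cap Q^k_{-i}\ne\emptyset,\qquad \mu(s_{-i}|C)>0,\qquad s_j\in L_j^{k-1}.$$

A CPS may have several grades.

**Definition 2 (Layered BRS).** The family $L$ is a *layering* of $Q$ if, for every $i$:

- **(L1)** $Q_i^k=\bigcup_{n\ge k}L_i^n$ for every $k\in\{0\}\cup K$;
- **(L2)** for $k\in K$, every $s_i\in L_i^k$ is a best reply to some CPS of grade $k$;
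- **(L3)** for every $s_i\in L_i^0$, some CPS $\mu$ that has a grade satisfies $s_i\notin\rho_i(\mu)$.

The profile $Q$ is a *layered BRS* (LBRS) if it has a layering and, when $m=\infty$, satisfies $Q_i^\infty=\bigcap_{k\in\mathbb N}Q_i^k$ for all $i$.

Enlarging $L$ preserves grades. The union of all layerings of an LBRS is therefore a layering, which we call the *largest layering*.

**Definition 3 (Misaligned LBRS).** An LBRS $Q$ *supports* a chain $M_i$ if, for all $k\in K$ and $s_i\in M_i^k$, there is a CPS $\mu$ of some grade $n\ge k$ with $s_i\in\rho_i(\mu)\subseteq M_i^n$. Grades here refer to the largest layering. A profile $M$ is a *misaligned LBRS* if a single LBRS supports all its components.

Let $\mathcal F^m$ and $\mathcal M^m$ be the families of LBRSs and misaligned LBRSs of horizon $m$. Let $\mathcal F_i^m$ and $\mathcal M_i^m$ collect their $i$-th components.

**Example (Running Example).** In Figure 1, suppose that $m\ge 2$ and $v_1\in Q_b^1\setminus Q_b^2$. By (L1), $v_1\in L_b^1$. The only belief that makes $v_1$ optimal is certain of $*$, so the exit condition requires $*\in L_a^0$. This contradicts (L3), so $Q$ is not layered.

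### 3.2 Contextual Type Structures

In a separating type structure, every type evaluates strong belief against the same ambient structure. We now let this vary with the type.

**Definition 4 (Contextual Type Structure).** A *contextual type structure* is a type structure in which each $t_i$ also has a closed *context* $\kappa_i(t_i)\subseteq T_{-i}$, on which all its conditional beliefs are concentrated. The events $R_i^k$ are defined as before, except that $t_i$ must strongly believe $R_{-i}^k\cap(S_{-i}\times\kappa_i(t_i))$ in place of $R^k_{-i}$.

Two types may have the same hierarchy and different contexts. No regularity of $\kappa_i$ is assumed: a set has probability one if it contains a Borel set of probability one.

**Definition 5 (Depth).** A type $t_i$ has *depth* $0$ if there are closed sets $U_j\subseteq T_j$, with $t_i\in U_i$, such that $\kappa_j(u_j)=U_{-j}$ for all $j$ and all $u_j\in U_j$. It has *depth* $d+1$ if every type occurring in its context has depth $d$. Every type has *depth* $\infty$.

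Depth is an upper bound, since depth $d$ implies depth $d+1$.

Let $\mathcal P_i(m,d)$ be the family of nonempty sets $P_i^{\heartsuit,m}$ obtained, across all contextual structures, from sets $T_i^\heartsuit$ of depth-$d$ types that share one context. At depth 0 the shared context determines $U$, and the events $R^k$ restrict to the usual ones on $U$. This is the model of Section 2.3.

## 4 Characterization

### 4.1 Every Order of Reasoning

Fix any horizon $m\in\mathbb N\cup\{\infty\}$.

**Proposition 1.** *In every type structure, $(P^k)_{k\in K}$ is an LBRS. It supports $(P_i^{\heartsuit,k})_{k\in K}$ for every $i$ and every nonempty $T_i^\heartsuit\subseteq T_i$.*

**Proposition 2.** *For every LBRS $Q$ there is a belief-closed structure, finite if $m$ is finite, with $P_i^k=Q_i^k$ for all $i$ and $k\in K$. In this structure, every chain $M_i$ supported by $Q$ equals $(P_i^{\heartsuit,k})_{k\in K}$ for some countable set of real types.*

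Apply these results once for a common structure, and once per player otherwise. In the degenerate cases, declare all of the player's types real. The sequences of real predictions are then exactly those in Table 1.

| | common | not necessarily common |
|---|---|---|
| degenerate | $\mathcal F^m$ | $\prod_j\mathcal F_j^m$ |
| not necessarily degenerate | $\mathcal M^m$ | $\prod_j\mathcal M_j^m$ |

*Table 1: All sequences of real predictions up to horizon $m$.*

To recover GZ, take $m=\infty$. An LBRS satisfies $Q^k=Q^\infty$ for large $k$, so every CPS of grade $\infty$ strongly believes $Q^\infty_{-i}$. Thus $Q^\infty$ is an FSBRS, and $M^\infty$ is a misaligned FSBRS whenever $Q$ supports $M$.

Conversely, a nonempty FSBRS $F$ defines a constant LBRS, with $L_i^\infty=F_i$, $L_i^0=S_i\setminus F_i$, and all other layers empty. It supports the constant chain at any nonempty $M_i\subseteq F_i$ that $F_{-i}$ justifies.

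### 4.2 Every Depth of Misalignment

Let $\mathcal X=(\mathcal X_j)_{j\in I}$, where $\mathcal X_j$ is a family of nonempty subsets of $S_j$. An *$\mathcal X$-box* for $i$ is a set $\prod_{j\ne i}X_j$ with $X_j\in\mathcal X_j$. Define
$$\Phi_i(\mathcal X)=\{X_i\subseteq S_i: X_i\neq\emptyset\text{ and some union of }\mathcal X\text{-boxes justifies }X_i\}.$$

The operator $\Phi$ is monotone, although strong belief is not. Let $\mathcal W_i^0$ consist of all nonempty subsets of $S_i$, and put $\mathcal W^{k+1}=\Phi(\mathcal W^k)$. This sequence decreases and reaches the greatest fixed point $\mathcal W^\infty$ of $\Phi$ in finitely many steps.

**Proposition 3.** *Let $1\le m\le\infty$ and $0\le d\le\infty$. The family $\mathcal P_i(m,0)$ consists of the nonempty last terms of the chains in $\mathcal M_i^m$, and*
$$\mathcal P(m,d)=\begin{cases}\Phi^d\big(\mathcal P(m-d,0)\big)&\text{if }d<m,\\ \mathcal W^m&\text{if }d\ge m.\end{cases}$$

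**Example (continued).** The set $\{*,v_2\}\times\{*,v_1,v_3\}$ is an FSBRS, and $\{*,v_2\}$ justifies $\{*,v_3\}$. Hence $\{*,v_3\}\in\mathcal P_b(\infty,0)$. This set does not reach Ann's second move, so it justifies $\{*,v_4p,v_4g\}$. Thus $v_4g$ is consistent with RCSBR at depth 1.

Initial Rationalizability (Ben-Porath 1997) is given by
$$W_i^0=S_i,\qquad W_i^{k+1}=\bigcup\{\rho_i(\mu):\mu(W^k_{-i}|S_{-i})=1\},\qquad W_i^\infty=\bigcap_kW_i^k.$$
Say that *ties can be broken* if, whenever $s_i\in\rho_i(\mu)$, some CPS $\nu$ satisfies $\rho_i(\nu)=\{s_i\}$ and $\operatorname{supp}\nu(\cdot|S_{-i})\subseteq\operatorname{supp}\mu(\cdot|S_{-i})$. This condition is modeled on the genericity of BDF.

**Corollary 1.**

1. *Every member of $\mathcal P_i(m,d)$ lies in $W_i^m$. If ties can be broken, the union of $\mathcal P_i(m,\infty)$ equals $W_i^m$.*
2. *For every $n\in\mathbb N$, some two-player game has a strategy that is consistent with RCSBR at depth $n$ and at no smaller depth.*
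3. *Some two-player game has a strategy that is consistent with RCSBR at depth $\infty$ and at no finite depth.*

## 5 Two vs. Three Players

Return to ordinary type structures. An analyst who only wants the highest order compatible with observed behavior might hope to ignore layers and use BRSs. The next result determines how large her error can be.

**Proposition 4.** *Let $m\in\mathbb N$.*

1. *In a two-player game, for every BRS $Q$ of horizon $m+1$ there is a finite type structure with $Q_i^{k+1}\subseteq P_i^k$ for all $i$ and $k\le m$.*
2. *If $m\ge3$, there are a two-player game, a BRS $Q$ of horizon $m$, and a profile in $Q^m$ that belongs to $P^m$ in no type structure.*
3. *If $m\ge3$, there are a three-player game, a BRS $Q$ of horizon $m$ with $Q^m\neq\emptyset$, and a strategy in $Q_a^m$ that belongs to $P_a^3$ in no type structure.*

The number 3 cannot be lowered. By Lemma 1 in the Appendix, BRSs never overstate orders 1 and 2.

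The proof of Part 1 lets one player's types stop at odd orders and the other's at even orders. With three players, two of them can force each other's strategies up to order 2 along an arbitrarily long chain, while the third reasons by forward induction about both.

## 6 Discussion

### 6.1 On Computation

The *pattern* of a CPS consists of its best-reply set and the supports of its conditional beliefs. There are finitely many patterns, and our solution concepts depend on a CPS only through its pattern. With rational payoffs, whether a pattern occurs is decidable, since it amounts to a finite system of polynomial conditions over the reals.

For finite $m$, layerings can be found by elimination. Start from $L_i^k=Q_i^k$ and repeatedly delete entries that violate (L2) or (L3). By monotonicity of grades, no entry of any layering is ever deleted. So $Q$ is an LBRS exactly when the surviving family satisfies (L1). Together with Proposition 3 and the description of order $\infty$ by FSBRSs, this gives a finite procedure for every $\mathcal P(m,d)$.

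The procedure still searches over $Q$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time procedure can replace it.

**Proposition 5.** *Fix $m$ with $4\le m\le\infty$. Deciding whether a strategy belongs to some member of $\mathcal P_i(m,0)$ is NP-hard, even for two-player games whose strategies are listed in the input.*

### 6.2 On the Scope of the Results

All games here are finite. At depth 0 we characterize the predictions jointly across orders, whereas at positive depth we characterize one order at a time. Our examples use ties. By the theorem of BDF, Proposition 4(2) requires non-generic games. We make no such claim for Corollary 1 or Proposition 5.

## Appendix

## A Proofs

The *level* $\lambda(t_i)\in\mathbb N\cup\{\infty\}$ of a type is the largest $k$ such that $t_i$ occurs in $R_i^k$. In both ordinary and contextual structures, for $k\ge1$,
$$(s_i,t_i)\in R_i^k\iff s_i\in\rho_i(t_i)\text{ and }\lambda(t_i)\ge k.$$

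The *lift* of a CPS $\mu$ along $f:S_{-i}\to T_{-i}$ is its image under $s_{-i}\mapsto(s_{-i},f(s_{-i}))$. The preimage of $C\times T_{-i}$ is $C$, so the lift is a CPS with marginal $\mu$.

### Proof of Proposition 1

Give $(s_i,t_i)$ the rank $\min\{\lambda(t_i),m\}$ if $s_i\in\rho_i(t_i)$, and rank 0 otherwise. Let $L_i^k$ be the set of strategies that occur in a pair of rank $k$. Then (L1) holds for $P$. The condition at infinity was noted in Section 2.2.

We claim that the first-order CPS of $t_i$ has grade $k=\min\{\lambda(t_i),m\}$. It is $k$-admissible, because strong belief in an event implies strong belief in its projection.

Suppose that $k<m$ and $P^k_{-i}\ne\emptyset$. Then $t_i$ does not strongly believe $R^k_{-i}$. So at some $C$ meeting $P^k_{-i}$ it gives $R^k_{-i}$ probability less than one. At the same $C$ it gives $R^{k-1}_{-i}$ probability one. Hence some $s_{-i}$ of positive conditional probability occurs in a point of $R^{k-1}_{-i}\setminus R^k_{-i}$. One coordinate of this point has rank $k-1$. This is the exit condition, and the claim follows.

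The claim gives (L2) and (L3). Finally, if $s_i\in P_i^{\heartsuit,k}$, there is a real type $t_i$ with $n=\min\{\lambda(t_i),m\}\ge k$ and $s_i\in\rho_i(t_i)\subseteq P_i^{\heartsuit,n}$. Its first-order CPS has grade $n$, also for the largest layering. ∎

### Proof of Proposition 2

Let $L$ be the largest layering of $Q$.

*Step 1: Types.* Choose one CPS from each pattern (Section 6.1). Let $T_i$ be the discrete space of pairs $(\mu,k)$ such that $\mu$ is a chosen CPS of grade $k$. It is nonempty and countable, and it is finite if $m$ is finite. Compactness for $m=\infty$ is restored in Step 4.

Put $\ell(s_i,(\mu,k))=k$ if $s_i\in\rho_i(\mu)$, and $\ell(s_i,(\mu,k))=0$ otherwise. By (L2) and (L3), each $s_i\in L_i^k$ has a type $\tau_i^k(s_i)$ with $\ell(s_i,\tau_i^k(s_i))=k$. By (L1) and admissibility,
$$Q_i^k=\{s_i:\ell(s_i,t_i)\ge k\text{ for some }t_i\}.\tag{1}$$
Let $r(s_i)$ be the largest $k$ with $s_i\in Q_i^k$. When $m=\infty$, it exists by the last clause of Definition 2. By (L1), $s_i\in L_i^{r(s_i)}$.

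*Step 2: Beliefs.* For a type $(\mu,k)$ of player $i$, start with the map
$$f(s_{-i})=\big(\tau_j^{r(s_j)}(s_j)\big)_{j\ne i}.$$
If $k<m$ and $Q^k_{-i}\ne\emptyset$, choose $(\hat C,\hat s_{-i},j)$ as in the exit condition. Replace the $j$-th coordinate of $f(\hat s_{-i})$ by $\tau_j^{k-1}(\hat s_j)$. In all cases, let $\beta_i(\mu,k)$ be the lift of $\mu$ along the resulting map $f$.

*Step 3: Levels.* We show that $R_i^n=\{\ell\ge n\}$ for all $i$ and $n\in K$. This is clear for $n=1$. Suppose that it holds for some $n<m$. By (1), $R^n_{-i}$ projects onto $Q^n_{-i}$. Consider a type $(\mu,k)$ with $k\ge n$.

If $k>n$, then $\mu$ strongly believes $Q^n_{-i}$. For $s_{-i}\in Q^n_{-i}$ and $j\ne i$,
$$\ell(s_j,f_j(s_{-i}))\ge\min\{r(s_j),k-1\}\ge n.$$
So the type strongly believes $R^n_{-i}$.

If $k=n$, then either $R^n_{-i}$ is empty, or at $\hat C$ the type gives positive probability to $(\hat s_{-i},f(\hat s_{-i}))\notin R^n_{-i}$. In both cases it does not strongly believe $R^n_{-i}$.

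This proves the formula for $n+1$. The case $n=\infty$ follows by intersection.

*Step 4: Hierarchies.* Let $\bar T_i$ be the closure of $\varphi_i(T_i)$ in $T_i^*$. The product $\bar T$ is belief-closed, because probability one on a closed set is preserved under weak limits. Write $\bar R_i^n$ for its epistemic events.

A point of $\bar T_i\setminus\varphi_i(T_i)$ can exist only if $m=\infty$. Since finitely many CPSs were chosen, such a point is a limit of types $\varphi_i(\mu,k)$ with $\mu$ fixed and $k\to\infty$. Its first-order CPS is $\mu$, so its best replies lie in every $Q_i^n$.

We prove by induction on finite $n\in K$ that
$$(s_i,\varphi_i(t_i))\in\bar R_i^n\iff(s_i,t_i)\in R_i^n,\qquad \operatorname{proj}_{S_i}\bar R_i^n=Q_i^n.\tag{2}$$
The equivalence holds for $n=1$. At any $n$, it implies the equality, by (1) and the preceding paragraph.

Given both statements at $n$, the events $\bar R^n_{-i}$ and $R^n_{-i}$ meet the same conditioning events. They also receive the same conditional probabilities from $\varphi_i(t_i)$ and $t_i$, respectively. This gives the equivalence at $n+1$. Intersection and compactness extend (2) to $n=\infty$. Thus $\bar T$ has ambient predictions $Q$.

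*Step 5: Real types.* Let $Q$ support $M_i$, and put
$$T_i^\heartsuit=\{\varphi_i(\mu,n):(\mu,n)\in T_i,\ \rho_i(\mu)\subseteq M_i^n\}.$$
By Step 3 and (2), $P_i^{\heartsuit,k}$ is the union of $\rho_i(\mu)$ over these pairs with $n\ge k$. It lies in $M_i^k$ because the chain decreases. It contains $M_i^k$ by Definition 3. ∎

### Proof of Proposition 3

The statement for $d=0$ follows from Propositions 1 and 2. Also $\mathcal P(1,d)=\mathcal W^1$ for every $d$. Indeed, every CPS strongly believes $S_{-i}$ and is the first-order CPS of a depth-0 type, so both sides consist of all nonempty unions of best-reply sets.

With $\infty+1=\infty$, we show that
$$\mathcal P(m+1,d+1)=\Phi(\mathcal P(m,d)).\tag{3}$$

*Step 1: Inclusion $\subseteq$.* Let $X_i\in\mathcal P_i(m+1,d+1)$ come from real types with context $\kappa$. Put
$$E=\operatorname{proj}_{S_{-i}}\big(R^m_{-i}\cap(S_{-i}\times\kappa)\big).$$
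This is the union of the sets $\prod_{j\ne i}\rho_j(t_j)$ over those $t_{-i}\in\kappa$ whose coordinates all have level at least $m$. Each such $\rho_j(t_j)$ belongs to $\mathcal P_j(m,d)$, as we may take $t_j$ as the only real type. So $E$ is a union of $\mathcal P(m,d)$-boxes.

A real type of level at least $m+1$ strongly believes $R^m_{-i}\cap(S_{-i}\times\kappa)$. For finite $m$ this is the definition. For $m=\infty$, countable additivity gives this event probability one initially, and at every conditioning event that meets it. Hence the first-order CPS of the type strongly believes $E$. The best-reply sets of these types have union $X_i$, so $E$ justifies $X_i$.

*Step 2: Inclusion $\supseteq$.* Let a union $E$ of $\mathcal P(m,d)$-boxes justify $X_i\neq\emptyset$. Each factor $X_j$ of each box is the union of the best-reply sets of a finite set $U(X_j)$ of types. These types lie in some contextual structure and have depth $d$ and level at least $m$.

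Take the disjoint union of these finitely many structures, retaining all beliefs and contexts. Depths are preserved. So are levels, by induction, because the condition imposed on a type involves only types in its context. Let $\kappa$ be the union of $\prod_{j\ne i}U(X_j)$ over the boxes.

Choose $f:S_{-i}\to\kappa$ such that $(s_{-i},f(s_{-i}))\in R^1_{-i}$ whenever $s_{-i}\in E$. For each $s_i\in X_i$, choose a CPS $\mu$ that strongly believes $E$ and satisfies $s_i\in\rho_i(\mu)\subseteq X_i$. Add an isolated type of player $i$ with context $\kappa$, whose belief is the lift of $\mu$ along $f$.

Old types are unaffected, and new types have depth $d+1$. On $S_{-i}\times\kappa$, the events $R^k_{-i}$ with $1\le k\le m$ coincide and project onto $E$. The new types therefore have level at least $m+1$. Declaring them real yields $X_i$.

*Step 3: Conclusion.* Iterating (3) proves the proposition unless $m=d=\infty$. In that case, (3) says that $\mathcal P(\infty,\infty)$ is a fixed point of $\Phi$, so it lies in $\mathcal W^\infty$.

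For the converse, fix for each $i$ and each $X_i\in\mathcal W_i^\infty$ some boxes and finitely many CPSs witnessing $X_i\in\Phi_i(\mathcal W^\infty)$. Create a set $U(X_i)$ with one type for each of these CPSs. Assign contexts and beliefs to all these types simultaneously, as in Step 2. This is well defined because $R^1$ depends only on first-order CPSs.

Every type strongly believes the restriction of $R^1_{-i}$ to its context. Thus $R^2=R^1$, and hence $R^\infty=R^1$. The real types $U(X_i)$ yield $X_i$. ∎

### Target Games

Our examples share one form. The players first move simultaneously. Each action has a *target* in $S_{-i}$, which is a set of profiles. The action pays 0 if the opponents play in its target and $-1$ otherwise. An action is *safe* if its target is $S_{-i}$, and *dominated* if its target is empty. Every player has a safe action.

After certain actions, Ann may face a *test*. This is an information set with a conditioning event $C$ and a distinguished *key* in $C$. At a test she chooses $p$ or $g$, and $g$ costs her one unit unless the opponents played the key. The other players move only once. In each example, payoffs depend only on the terminal history, and no test's event contains another's.

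Comparison with a safe action, and of $g$ with $p$, gives the following fact.

**(T)** *A strategy is a best reply if and only if the initial belief is concentrated on its target and, at every test where it chooses $g$, the conditional belief is concentrated on the key.*

In particular, if a strategy in $P_i^{k+1}$ targets a single profile, that profile lies in $P^k_{-i}$. The "only if" part of (T) remains valid when actions with other payoffs are added to the game.

Write $[s_{-i}]$ for the CPS that is certain of $s_{-i}$ at every conditioning event containing it, and certain of the key at every other test.

### Proof of Corollary 1

*Part 1.* Strong belief implies initial belief. By induction, members of $\mathcal W_i^k$ therefore lie in $W_i^k$. Also $\mathcal P(m,d)\subseteq\mathcal P(m,\infty)=\mathcal W^m$.

Suppose that ties can be broken. We show by induction that $\{s_i\}\in\mathcal W_i^k$ for all $s_i\in W_i^k$. The case $k=0$ is trivial. For $s_i\in W_i^{k+1}$, choose $\nu$ with $\rho_i(\nu)=\{s_i\}$ and initial support $E\subseteq W^k_{-i}$. By the chain rule, $\nu$ strongly believes $E$, which is a union of singleton $\mathcal W^k$-boxes. This completes the induction, and $m=\infty$ follows by intersection.

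*Part 2.* Both players have a safe action $*$, and Bob has a dominated action $y$. Among $w_0,\dots,w_n$, Ann owns the even indices and Bob the odd ones. After $w_0$, Ann faces the test $C=\{w_1,y\}$ with key $y$. Action $w_0$ targets $*$, action $w_1$ targets $w_0g$, and $w_k$ targets $w_{k-1}$ for $k\ge2$.

Let $B_0=\{*,w_0p,w_0g\}$ and $B_k=\{*,w_k\}$ for $k\ge1$. The CPSs $[*]$ show that $B_0\times\{*\}$ is an FSBRS. The CPS $[s]$, where $s$ is the target of $w_k$, shows that $B_{k-1}$ justifies $B_k$. By (3), $w_k$ is consistent with RCSBR at depth $k$.

No $w_k$ with $k\ge1$ is consistent with RCSBR at depth 0. Otherwise, following targets gives $w_1\in P_b^\infty$ and $w_0g\in P_a^\infty$ in one type structure. Then $C$ meets $P_b^1$, and (T) forces $y\in P_b^1$, which is impossible.

By (3), if $w_k$ occurs at depth $d\ge1$, its target occurs at depth $d-1$. So $w_n$ at depth $d<n$ would give $w_{n-d}$ at depth 0, a contradiction.

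*Part 3.* Take the same game with $n=3$, but let $w_0$ target $w_3$. Now $B_3$ justifies $B_0$. The families $\mathcal X_a=\{B_0,B_2\}$ and $\mathcal X_b=\{B_1,B_3\}$ satisfy $\mathcal X\subseteq\Phi(\mathcal X)$, and hence lie in $\mathcal W^\infty$.

If one of $w_0g,w_1,w_2,w_3$ occurred at a finite depth, following targets would place one of them at depth 0. All four would then be consistent with RCSBR in one type structure. This is impossible, as in Part 2. ∎

### Proof of Proposition 4

The following construction is the strong $\Delta$-rationalizability of Battigalli and Siniscalchi (2003).

**Lemma 1.** *Let each $D_i$ be a nonempty set of CPSs. Let $Z_i^k$ be the union of $\rho_i(\mu)$ over those $\mu\in D_i$ that strongly believe $Z^n_{-i}$ for all $1\le n<k$. Then $Z$ is an LBRS for every finite horizon $m$. In particular, for every BRS $Q$ of horizon 2, some LBRS $Z$ has $Z_i^1=Q_i^1$ and $Z_i^2\supseteq Q_i^2$ for all $i$.*

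*Proof.* Put $L_i^k=Z_i^k\setminus Z_i^{k+1}$ for $0\le k<m$, and $L_i^m=Z_i^m$. Then (L1) holds.

For $s_i\in L_i^k$ with $k\ge1$, take a CPS witnessing $s_i\in Z_i^k$. It is $k$-admissible. If $k<m$, it strongly believes $Z^{k-1}_{-i}$ but not $Z^k_{-i}$. So either $Z^k_{-i}$ is empty, or at some $C$ meeting $Z^k_{-i}$ it gives positive probability to $Z^{k-1}_{-i}\setminus Z^k_{-i}$. The exit condition follows, and so does (L2).

Every CPS with a grade has its best replies in $Z_i^1$, which gives (L3). For the last statement, take $D_i=\{\mu:\rho_i(\mu)\subseteq Q_i^1\}$. ∎

**Part 1.** By Proposition 2, it suffices to find an LBRS $Z$ of horizon $m$ with $Q_i^{k+1}\subseteq Z_i^k$. Lemma 1 covers $m=1$, so let $m\ge2$ and argue by induction.

If some $Q_j^m$ is empty, then both sets $Q_i^{m+1}$ are empty, and the type structure for $m-1$ suffices. Assume therefore that both sets $Q_j^m$ are nonempty.

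*Case 1: for both players, every $C\in\mathcal H_i$ that meets $Q^2_{-i}$ also meets $Q^m_{-i}$.*

Apply Lemma 1 with $D_i=\{\mu:\rho_i(\mu)\subseteq Q_i^2\}$. Then $Z_i^k\subseteq Q_i^2$ for $k\geq 1$. We prove $Q_i^{k+1}\subseteq Z_i^k$ by induction on $k\le m$.

Let $\mu$ be $(k+1)$-admissible for $Q$, so that $\mu\in D_i$. Let $1\le n<k$. Any $C$ meeting $Z^n_{-i}$ meets $Q^2_{-i}$, hence $Q^m_{-i}$, hence $Q^{n+1}_{-i}$. The induction hypothesis gives $Z^n_{-i}\neq\emptyset$ and
$$\mu(Z^n_{-i}|C)\ge\mu(Q^{n+1}_{-i}|C)=1.$$
Thus $\rho_i(\mu)\subseteq Z_i^k$, as required.

*Case 2: for one player, say Ann, some $C^*\in\mathcal H_a$ meets $Q_b^2$ and misses $Q_b^m$.*

Assign the odd integers to Ann and the even integers to Bob. Let $e_i(k)$ be the least integer $n\ge k$ assigned to $i$. For $1\le k\le m$, put
$$Z_i^k=Q_i^{e_i(k)},\qquad L_i^k=\begin{cases}Z_i^k&\text{if }e_i(k)=k\text{ or }k=m,\\ \emptyset&\text{otherwise.}\end{cases}$$
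Put $L_a^0=S_a\setminus Q_a^1$ and $L_b^0=S_b\setminus Q_b^m$. Then (L1) holds for $Z$.

Suppose that $e_i(k)=k$ or $k=m$. We claim that every CPS $\mu$ that is $e_i(k)$-admissible for $Q$ has grade $k$ relative to $(Z,L)$. Let $j$ be the opponent. For $1\le n<k$ we have $e_j(n)<e_i(k)$, so $\mu$ is $k$-admissible for $Z$. It remains to check the exit condition when $k<m$, in which case $e_i(k)=k$.

- If $k\ge2$, the initial belief is concentrated on $Q_j^{k-1}=L_j^{k-1}$. Take $C=S_j$.
- If $k=1$, the player is Ann. Take $C^*$, which meets $Z_b^1=Q_b^2$ and lies in $L_b^0$.

The claim gives (L2). For Ann, any 1-admissible CPS witnesses (L3). For Bob, take a CPS that is $m$-admissible for $Q$. It is 2-admissible, so it has grade 2, and its best replies avoid $L_b^0$. Hence $Z$ is an LBRS. It has the required inclusions because $e_i(k)\le k+1$.

**Part 2.** Choose an even $n\ge4$ with $m\in\{n-1,n\}$, and extend Figure 1 as follows. Both players have a safe action $*$. Ann has a dominated action $z$ and actions $v_2,v_4,\dots,v_n$. Bob has actions $y,v_1,v_3,\dots,v_{n-1}$.

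Action $y$ targets $z$, and $v_k$ targets $v_{k-1}$, where $v_0$ is Ann's $*$. After $v_n$, Ann faces the test $C=\{v_1,y\}$ with key $y$.

For $1\le k\le n$, let $Q_i^k$ contain $*$ and all strategies of $i$ that begin with some $v_r$, $r\ge k$. Add $y$ to $Q_b^1$. The event $C$ misses $Q_b^k$ for $k\ge2$. By (T), it follows that:

- $[v_{r-1}]$ is $r$-admissible, and its best replies are $*$ and the strategies beginning with $v_r$;
- Bob's $[z]$ is 1-admissible, with best replies $*$ and $y$;
- Ann's $[*]$ and Bob's $[v_np]$ are $n$-admissible, with sole best reply $*$.

Thus $Q$ is a BRS, and so is its truncation at $n-1$.

In any type structure, suppose that $v_{n-1}\in P_b^{n-1}$. Following targets gives $v_1\in P_b^1$. A type for which $v_1$ is optimal is certain of $\{*\}\times T_a\subseteq R_a^1$ at Bob's only conditioning event. So $v_1\in P_b^2$, and $C$ meets $P_b^2$. However, $y\notin P_b^2$, because $z\notin P_a^1$. By (T), $v_ng\notin P_a^3$.

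Consequently $(v_ng,v_{n-1})\in Q^{n-1}$ never lies in $P^{n-1}$. Since $v_ng\in P_a^n$ implies $v_{n-1}\in P_b^{n-1}$, the profile $(v_ng,*)\in Q^n$ never lies in $P^n$.

**Part 3.** Let $n=m-2$. Ann has safe actions $o_0,\dots,o_n$ and one further action $e$. Bob and Carol each have a safe action $*$. Among $x_0,\dots,x_n$ and $y_1,\dots,y_{n+1}$, Bob owns the odd indices and Carol the even ones.

For Bob and Carol, we list Ann's action first in an opponents' profile. Action $x_0$ is dominated. For $k\ge1$, action $x_k$ targets $(o_k,*)$ and action $y_k$ targets $(o_0,x_{k-1})$.

For Ann, let $\langle v\rangle$ be the profile in which the owner of $v$ plays it and the other opponent plays $*$. Action $e$ targets $\langle y_{n+1}\rangle$. After $e$, she faces the tests $C_k=\{\langle x_k\rangle,\langle y_k\rangle\}$ with keys $\langle y_k\rangle$, for $1\le k\le n$.

For $1\le k\le m$, put $Q_a^k=S_a$. For $j\ne a$, let $Q_j^k$ contain $*$ and the actions of $j$ with index at least $k$. By (T), the following hold for Bob and Carol:

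- for the owner of $x_r$ with $r\geq 1$, the CPS $[(o_r,*)]$ is $r$-admissible, with best replies $\{*,x_r\}$;
- for the owner of $y_r$, the CPS $[(o_0,x_{r-1})]$ is $r$-admissible, with best replies $\{*,y_r\}$;
- the CPS $[(o_0,*)]$ is $m$-admissible, with sole best reply $*$.

Every strategy of Ann is a best reply to $[\langle y_{n+1}\rangle]$. This CPS strongly believes $Q^k_{-a}$ for $k\le n+1$, because a test meets $Q^k_{-a}$ only if its key lies there. Thus $Q$ is a BRS.

Let $\alpha\in Q_a^m$ choose $e$ and then $g$ at every test. Suppose that $\alpha\in P_a^3$ in some type structure. By (T), $\langle y_{n+1}\rangle\in P^2_{-a}$. Both opponents therefore have types of level at least 2, so $*\in P_j^2$ for both.

Suppose that $y_{k+1}$ is played at order 2, where $1\le k\le n$. Then $x_k$ is played at order 1. A type for which $x_k$ is optimal is certain that both opponents use safe actions, so it strongly believes that they are rational. Thus $x_k$ is played at order 2, and $C_k$ meets $P^2_{-a}$. Since $\alpha\in P_a^3$ chooses $g$ at $C_k$, action $y_k$ is played at order 2.

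Descending from $k=n$, we find that $y_1$ is played at order 2. Then the dominated action $x_0$ is played at order 1, a contradiction. ∎

### Proof of Proposition 5

Take a CNF formula with $r\geq 1$ nonempty clauses. We build a target game in which both players have a safe action $*$ and Bob has a dominated action $y$. The other actions are as follows.

- For each literal $l$, Ann has a safe action $o_l$. Bob has an action $b_l$ targeting $o_l$, and Ann has an action $l$ targeting $b_l$.
- For each clause $c$, Bob has an action $c$ targeting the strategies that begin with a literal of $c$.
- Ann has an action $\alpha$ targeting the set of clauses.

Add an action $w$ for Bob. After $l$, Ann faces the test $C_l=\{b_{\neg l},y,w\}$ with key $y$. Action $w$ pays Bob 1 against every strategy $lp$, and $-1$ otherwise.

For each clause $c$, add an action $d_c$ for Ann. It pays her $1-r$ against $c$, pays 1 against every other clause, and pays $-1$ otherwise. The game tree and both strategy sets have polynomial size.

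Suppose that the formula has a satisfying assignment. Let $F_b$ contain $*$, all clauses, and $b_l$ for each true $l$. Let $F_a$ contain the safe actions, $\alpha$, all $d_c$, and $lp,lg$ for each true $l$.

Bob's beliefs $[o_l]$ and $[lg]$, for true $l$, show that $F_a$ justifies $F_b$. For Ann, use initial beliefs that are uniform on the clauses or certain of $b_l$ for a true $l$. At each test $C_{l'}$, let her be certain of $y$ if $l'$ is true, and of $b_{\neg l'}$ otherwise. These CPSs strongly believe $F_b$, and their best-reply sets have union $F_a$. So $F$ is an FSBRS, and $\alpha$ is consistent with every order.

Conversely, suppose that $\alpha\in P_a^4$ in some type structure. The corresponding initial belief is concentrated on the clauses. Comparison with $d_c$ shows that each clause has probability at least $1/r$. Hence every clause $c$ lies in $P_b^3$.

A belief that makes $c$ optimal is concentrated on the target of $c$. Comparison with $w$ shows that it gives positive probability to some $lg$ with $l\in c$. So every clause meets
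$$A=\{l:lg\in P_a^2\}.$$

If $l\in A$, then $b_l\in P_b^1$. Moreover, the corresponding type of Ann is certain of $y\notin P_b^1$ at $C_l$. Strong belief then requires $C_l\cap P_b^1=\emptyset$, so $b_{\neg l}\notin P_b^1$. Thus $A$ contains no complementary pair, and the formula is satisfiable. ∎

## References

Battigalli, P., and A. Friedenberg (2012). Forward induction reasoning revisited. *Theoretical Economics* 7, 57–98.

Battigalli, P., and A. Prestipino (2013). Transparent restrictions on beliefs and forward-induction reasoning in games with asymmetric information. *B.E. Journal of Theoretical Economics* 13, 79–130.

Battigalli, P., and M. Siniscalchi (1999). Hierarchies of conditional beliefs and interactive epistemology in dynamic games. *Journal of Economic Theory* 88, 188–230.

Battigalli, P., and M. Siniscalchi (2002). Strong belief and forward induction reasoning. *Journal of Economic Theory* 106, 356–391.

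Battigalli, P., and M. Siniscalchi (2003). Rationalization and incomplete information. *Advances in Theoretical Economics* 3.

Ben-Porath, E. (1997). Rationality, Nash equilibrium and backwards induction in perfect-information games. *Review of Economic Studies* 64, 23–46.

Brandenburger, A., A. Danieli, and A. Friedenberg (2021). The implications of finite-order reasoning. *Theoretical Economics* 16, 1605–1654.

Brandenburger, A., and A. Friedenberg (2010). Self-admissible sets. *Journal of Economic Theory* 145, 785–811.

De Vito, N. (2022). Invariance and hierarchy-equivalence. arXiv:2209.01926.

Guarino, P., and G. Ziegler (2022). Strategic behavior under context misalignment. arXiv:2205.00564.

Piermont, E., and P. Zuazo-Garin (2021). Heterogeneously perceived incentives in dynamic environments: Rationalization, robustness and unique selections. arXiv:2105.06772.
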